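\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}_\infty}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Supp}{Supp}

\title[Residue fields of rational $\E$-rings]{An elementary proof of
Mathew's residue field and nilpotence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mathew proved that a noetherian rational $\E$-ring with a unit in degree two
has a unique residue field at each prime, and that these fields detect
nilpotence. We give a short proof by calculating with cycles in a commutative
differential graded algebra. The main tool is the ordinary, underived quotient
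by the odd elements and their differentials. The unit in degree two is not
needed.
\end{abstract}

\maketitle

\section{Introduction}

A rational $\E$-ring $A$ is \emph{noetherian} if $\pi_\ev A$ is a noetherian
ring and $\pi_\odd A$ is a finitely generated module over it. For a homogeneous
prime $\p\subset\pi_\ev A$, the subscript $\p$ means that the homogeneous
elements outside $\p$ are inverted. The ring $k(\p)=(\pi_\ev A/\p)_\p$ is a
\emph{graded field}: it is nonzero, and its nonzero homogeneous elements are
units.

\begin{theorem}
Let $A$ be a noetherian rational $\E$-ring.
\begin{enumerate}
\item[(a)] For every homogeneous prime $\p\subset\pi_\ev A$ there is an
$\E$-$A$-algebra $\kappa(\p)$ with $\pi_*\kappa(\p)\cong k(\p)$ as a graded
$\pi_\ev A$-algebra.
\item[(b)] This property determines $\kappa(\p)$ up to equivalence of
$\E$-$A$-algebras.
\item[(c)] Let $T$ be an associative algebra in the homotopy category of
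$A$-modules. An element $x\in\pi_*T$ is nilpotent if and only if its image in
$\pi_*(\kappa(\p)\otimes_AT)$ is nilpotent for every $\p$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
Suppose that $\pi_2A$ contains a unit $u$. Then homogeneous primes of
$\pi_\ev A$ correspond to primes of $\pi_0A$, and $k(\p)$ is the usual residue
field with $u^{\pm1}$ adjoined. In this case the theorem is exactly the main
result of Mathew \cite[Theorems 1.2, 1.3 and 4.14]{Ma}. For general $A$, he
works with the residue fields of $A[u^{\pm1}]$.

Later work concerns rings that need not be noetherian. Burklund, Schlank and
Yuan \cite{BSY} showed, by a small object argument, that the maps from a
rational $\E$-ring to $2$-periodic algebraically closed fields jointly detect
nilpotence. Barthel, Hyslop and Ramzi \cite[Theorem B]{BHR} showed that maps to
$2$-periodic fields realize every point of the homological spectrum. Hyslop
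\cite{Hy} extended this to Schur-finite rational rigid $2$-rings. These
statements neither realize the field $k(\p)$ itself nor give uniqueness over
$\p$. To my knowledge, Mathew's is the only previous proof of his full theorem.

\subsection*{What is new}
The contribution is the proof, together with the minor extension of (a) and (b)
to non-periodic rings. To a commutative differential graded algebra $B$ we
attach an ordinary reduced ring $\ol B$, by dividing out the odd elements and
their differentials and then the nilradical. This ring is not a homotopy
invariant. However, it detects nilpotence by a direct calculation, and it does
not change when even nilpotent classes are killed. A single such ring therefore
controls the whole construction of $\kappa(\p)$.

The table shows what this approach removes from \cite{Ma}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.54\textwidth}|p{0.37\textwidth}}
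Ingredient of \cite{Ma} & Replacement\\ \hline
Cohen's theorem and $\E$ coefficient fields, via \'etale rigidity (\S2.2)
& Not needed\\
Completion, cobar descent for idempotents, and universal homeomorphisms (\S2.3)
& Two short arguments with $\ol B$ (Lemmas \ref{first} and \ref{closed})\\
Modules over $C^*(S^1;k)$ as local systems, and the structure of divisible
torsion modules (\S3)
& Differentiating a polynomial (Lemma \ref{oddlemma})\\
Descent, permanence of nilpotence detection, and induction on Krull dimension
(\S\S3.2, 4.2, 4.3)
& The Leibniz rule (Lemma \ref{nil}) and one minimal prime
\end{tabular}
\end{center}

\noindent
No result of \cite{Ma,BSY,BHR,Hy} is used. The only inputs are basic commutative
and homological algebra and the standard dictionary recalled in
Section~\ref{setup}.

\subsection*{Credit}
From Mathew I keep the order in which classes are killed, the idea of proving
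uniqueness by extending over cells, and the calculation with powers in the proof
of (c) \cite[Example 4.7]{Ma}. Killing cycles by adjoining variables goes back
to Tate \cite{Ta}. Lemma~\ref{nil} is an algebraic form of the principle that
the cohomology of an odd vector field localizes to its zero locus \cite{SZ,SS}.
A related quotient appears in Halperin's work on Sullivan algebras \cite{Ha}.
Lemma~\ref{first} adapts the familiar bounded-torsion argument for Koszul
homology.

\section{Setup}\label{setup}

A \emph{cdga} is a $\mathbb Z$-graded, graded-commutative differential graded
$\mathbb Q$-algebra, with $d$ of degree $-1$ and no boundedness condition. We
write $H$ for total homology. Elements called even or odd are homogeneous. Odd
elements square to zero. Graded rings are regarded as cdgas with $d=0$.

A \emph{ring over} a cdga $B$ is a dg $B$-module $T$ with a $B$-linear chain map
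$T\otimes_BT\to T$ that is associative up to $B$-linear chain homotopy. This
notion is stable under base change. Tensor products of dg modules are underived.

\subsection*{The dictionary}
Rational $\E$-rings are modeled by the model category of cdgas, with
quasi-isomorphisms as weak equivalences and surjections as fibrations, and
$\pi_*$ corresponds to $H$. The homotopy category of modules corresponds to the
derived category of dg modules with its derived tensor product. See
\cite[\S7.1.4]{Lu}, \cite{Hi} and \cite[\S7]{Wi}.

We therefore take $A$ to be a cofibrant cdga, so that every $\E$-$A$-algebra is
represented by a cdga map $A\to C$. We represent the algebra $T$ in (c) by a
cofibrant dg module. It is then a ring over $A$, and $C\otimes_AT$ computes the
derived tensor product.

\subsection*{The reduction of a cdga}
Let $I\subset B$ be the ideal generated by all $b$ and $db$ with $b$ odd. It is
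homogeneous and contains $dB$. Hence $B/I$ is a commutative, evenly graded ring
with $d=0$. Put
\[
\ol B=(B/I)_\red .
\]
A reduced graded-commutative $\mathbb Q$-algebra has no nonzero odd elements.
So $B\to\ol B$ is the universal cdga map from $B$ to a reduced graded ring.

\subsection*{Adjoining variables}
To \emph{kill} homogeneous cycles $x_i\in B$ is to form the free
graded-commutative extension $B[v_i]$ with $dv_i=x_i$. We use two immediate
properties of this operation.

\begin{enumerate}
\item[(V1)] Suppose that the classes $[x_i]$ are nilpotent. Any map from $B$ to
a reduced graded ring sends each $x_i$ to $0$, so it extends to $B[v_i]$ by
$v_i\mapsto0$. If all $v_i$ are odd, this is the only extension, and hence
$\ol{B[v_i]}=\ol B$.
\item[(V2)] Suppose that $de=a$ is even and $M$ is a dg $B$-module. Then
$B[e]\otimes_BM=M\oplus eM$ is the cone of multiplication by $a$. Up to a shift
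in the last term, there is therefore an exact sequence
\[
0\to H(M)/aH(M)\to H(B[e]\otimes_BM)\to\{h\in H(M):ah=0\}\to0 .
\]
\end{enumerate}

\section{Four lemmas}

In this section $B$ is any cdga.

\begin{lemma}\label{nil}
Let $T$ be a ring over $B$. If $x\in H(T)$ has nilpotent image in
$H(\ol B\otimes_BT)$, then $x$ is nilpotent.
\end{lemma}

\begin{proof}
The product on $T$ is $B$-bilinear. So if $J\subset B$ is a homogeneous ideal
and $z\in JT$, then $z^n\in J^nT$, with any bracketing.

Let $N=\ker(B\to\ol B)$. After replacing $x$ by a power, its image in $H(T/NT)$
is zero, so $x$ is represented by a cycle $z\in NT$. Then $z\in JT$ for an ideal
$J$ generated by finitely many homogeneous elements of $N$. Some power of $J$
lies in $I$. Taking a further power of $x$, we may thus assume that $z\in IT$.

Now $z$ is a finite sum of terms $bt$ and $(db)t$, with $b$ odd and $t\in T$.
Since
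\[
(db)\,t=d(bt)+b\,dt,
\]
$z$ is homologous to a cycle in $(b_1,\dots,b_r)T$ with all $b_i$ odd. But
$(b_1,\dots,b_r)^{r+1}=0$, so $x^{r+1}=0$.
\end{proof}

Taking $T=B$, we see that the kernel of $H(B)\to\ol B$ consists exactly of the
nilpotent classes. Thus
\begin{equation}\label{embed}
H(B)_\red\subset\ol B .
\end{equation}
In particular, $H(B)=0$ if and only if $\ol B=0$.

\begin{lemma}\label{first}
Let $a\in B$ be an even cycle such that $a^n$ and $a^{n+1}$ have the same kernel
on $H(B)$. Adjoin $e$ with $de=a^{n+1}$. Then $H(B)\to H(B[e])_\red$ is
surjective.
\end{lemma}

\begin{proof}
Let $b+ec$ be a cycle, with $b,c\in B$. Then $dc=0$ and $a^{n+1}c=-db$. By
hypothesis $a^nc=dw$ for some $w\in B$, so $b+aw$ is a cycle of $B$. Both $e$
and $a$ vanish in $\ol{B[e]}$, because $e$ is odd and $a^{n+1}=de$. So $b+ec$
and $b+aw$ have the same image in $\ol{B[e]}$. By \eqref{embed}, they have the
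same image in $H(B[e])_\red$.
\end{proof}

The next lemma uses homogeneous polynomials, in a variable of even degree, over
a graded field. Their leading coefficients are units, so the Euclidean algorithm
applies. Minimal polynomials, factorization and separability therefore work as
over an ordinary field of characteristic zero. (Given a unit of degree two, one
can rescale everything into degree zero.)

\begin{lemma}\label{closed}
Suppose that $k=H(B)_\red$ is a graded field. Then every homogeneous
$z\in\ol B$ that is algebraic over $k$ lies in $k$.
\end{lemma}

\begin{proof}
We first show, for any cdga $C$, that if $\ol C$ has an idempotent
$\varepsilon\ne0,1$ of degree zero, then so does $H(C)$. Lift $\varepsilon$ to
$s\in C_0$, not necessarily a cycle. The differential extends to localizations
by the quotient rule. As $s$ and $1-s$ generate the unit ideal of $C_0$, the
sequence of complexes
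\[
0\to C\to C[\tfrac1s]\times C[\tfrac1{1-s}]\to C[\tfrac1{s(1-s)}]\to0
\]
is exact. In the reduction of the last term, $s(1-s)$ is both zero and a unit.
So that term is acyclic by \eqref{embed}, and
$H(C)=H(C[\tfrac1s])\times H(C[\tfrac1{1-s}])$. Neither factor is zero, since
they map to the nonzero rings $\ol C[1/\varepsilon]$ and
$\ol C[1/(1-\varepsilon)]$. This proves the claim.

Now let $f\in k[X]$ be the minimal polynomial of $z$, where $|X|=|z|$. It is
squarefree because $\ol B$ is reduced, so it is separable. Choose a monic
irreducible factor $g$ of $f$, and let $\ell$ be the graded field $k[Y]/(g(Y))$.
Lift $g$ to a monic homogeneous polynomial $G$ whose coefficients are cycles of
$B$. Put $C=B[Y]/(G(Y))$, with $dY=0$. This is free over $B$ on the cycles
$1,Y,\dots,Y^{\deg g-1}$, so $H(C)=H(B)[Y]/(G)$. Using also the universal
property of the reduction, we get
\[
H(C)_\red=\ell,\qquad \ol C=(\ol B\otimes_k\ell)_\red .
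\]
The polynomial $f$ has a simple root in $\ell$. If $\deg f>1$, the subring
$k[z]\otimes_k\ell=\ell[X]/(f)$ of $\ol B\otimes_k\ell$ is therefore a product
of two nonzero graded rings. Nontrivial idempotents stay nontrivial modulo
nilpotents. So $\ol C$ has one in degree zero, and by the claim so does
$H(C)_\red=\ell$. This is impossible. Hence $\deg f=1$.
\end{proof}

\begin{lemma}\label{oddlemma}
Suppose that $k=H_\ev(B)$ is a graded field. Let $y_i$ be odd cycles
representing a $k$-basis of $H_\odd(B)$, and adjoin variables $t_i$ with
$dt_i=y_i$. Then $k\to H_\ev(B[t_i])$ is surjective.
\end{lemma}

\begin{proof}
The $t_i$ are polynomial variables, and $d=\delta+\sum_iy_i\partial_i$, where
$\delta$ applies $d$ to the coefficients and $\partial_i=\partial/\partial t_i$.
Let $z$ be an even cycle of polynomial degree $n>0$. Let $P$ and $Q$ be its
parts of polynomial degree $n$ and $n-1$. The equation $dz=0$ gives
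\[
\delta P=0,\qquad \delta Q+\sum_iy_i\,\partial_iP=0 .
\]
Taking the classes of the coefficients of $P$, we obtain $[P]\in k[t_i]$ with
$\sum_i[y_i]\,\partial_i[P]=0$ in $H_\odd(B)[t_i]$. The $[y_i]$ are linearly
independent, so every $\partial_i[P]$ vanishes. Hence
$n[P]=\sum_it_i\partial_i[P]=0$.

It follows that $P=\delta P'$ for some $P'$ of pure polynomial degree $n$. Then
$z-dP'$ has polynomial degree less than $n$. By induction, $z$ is homologous to
a cycle of $B$.
\end{proof}

\section{Proof of the theorem}

Fix $\p$. Let $A_\p$ be obtained from $A$ by inverting the even cycles whose
classes lie outside $\p$. Localization is exact, so $H(A_\p\otimes_AM)=H(M)_\p$
for every dg module $M$. Put $R=H_\ev(A_\p)$, $\m=\p R$ and $k=R/\m=k(\p)$.

\subsection*{(a) Existence}
We construct cdga maps
\begin{equation}\label{chain}
A_\p\longrightarrow K\longrightarrow L\longrightarrow\kappa(\p)
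\longrightarrow\ol K
\end{equation}
with $H(K)_\red=k$, $H_\ev(L)=k$ and $H(\kappa(\p))=k$, such that the composite
$K\to\ol K$ is the quotient map.

\smallskip
\emph{Step 1: kill powers of generators of $\p$.}
Choose even cycles $a_1,\dots,a_r$ whose classes generate $\p$. Starting from
$A_\p$, kill a power of each $a_i$ in turn, and call the result $K$. By (V2) and
the graded Nakayama lemma, the homology at every stage is a nonzero finitely
generated $R$-module. The kernels of the powers of $a_i$ on it therefore
stabilize, and we choose each exponent as in Lemma~\ref{first}.

That lemma shows that $R\to H(K)_\red$ is surjective. The target is nonzero and
every $a_i$ maps to zero. Hence $H(K)_\red=k$, and in particular $\ol K\ne0$.

\smallskip
\emph{Step 2: kill the even nilpotent classes.}
Put $K^0=K$. Form $K^{j+1}$ from $K^j$ by killing finitely many even cycles
whose classes generate the nilradical of $H_\ev(K^j)$. This is possible because,
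by (V2), each $H(K^j)$ is finitely generated over $R$. By (V1),
$\ol{K^j}=\ol K$. So \eqref{embed} gives
\[
k\subset H(K^j)_\red\subset\ol K .
\]
The middle ring is finite over $k$. By Lemma~\ref{closed}, applied to $K$, it
equals $k$.

Let $L=\bigcup_jK^j$. We have just shown that each even class of $K^j$ is the
sum of a class from $R$ and a nilpotent class. The latter dies in $K^{j+1}$, so
$R\to H_\ev(L)$ is surjective. This map kills $\m$, whose elements are nilpotent
in $H(K)$. Its target is nonzero because $L$ maps to $\ol K$. Thus
$H_\ev(L)=k$.

\smallskip
\emph{Step 3: kill the odd classes.}
Put $L^0=L$. Given $L^j\to\ol K$ with $H_\ev(L^j)=k$, form $L^{j+1}$ by killing
a homogeneous basis of $H_\odd(L^j)$. By (V1), the map to $\ol K$ extends, so
$H_\ev(L^{j+1})\neq0$. Lemma~\ref{oddlemma} then gives $H_\ev(L^{j+1})=k$. Every
odd class dies at the next stage, so $\kappa(\p)=\bigcup_jL^j$ has homology $k$.

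\subsection*{(b) Uniqueness}
Let $A\to C$ be a cdga map with $H(C)\cong k$ as an $H_\ev(A)$-algebra. Replacing
$C$ by the quasi-isomorphic algebra $A_\p\otimes_AC$, we may assume that $C$ is
an $A_\p$-algebra. We built $\kappa(\p)$ from $A_\p$ by killing cycles whose
classes are nilpotent or come from $\p$. At every stage, such cycles map to
boundaries in $C$. So $A_\p\to C$ extends, stage by stage, to a map
$\kappa(\p)\to C$. On homology this is an $H_\ev(A)$-algebra map $k\to k$, which
must be the identity. Hence it is a quasi-isomorphism of $A$-algebras.

\subsection*{(c) Nilpotence}
One direction is clear. For the other, let $x\in H(T)$ be non-nilpotent. The
even classes of $A$ that annihilate some power of $x$ are the homogeneous
elements of a proper homogeneous ideal $J\subset H_\ev(A)$. Choose a homogeneous
prime $\p$ minimal over $J$, and consider \eqref{chain} for this prime. Since
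$J\subset\p$, the class $x$ is not nilpotent in $H(T)_\p$. By minimality,
$\sqrt{JR}=\m$. So there are $m,n\geq1$ with $a_i^mx^n=0$ in $H(T)_\p$ for all
$i$.

Consider one of the extensions $B\subset B[e]$ in Step 1, where $de=a$ is a
power of some $a_i$. Suppose that $x^q=0$ in $H(B[e]\otimes_AT)$. By (V2), we
have $x^q=aw$ in $H(B\otimes_AT)$ for some $w$, and in that ring
\[
x^{qm+n}=w^ma^mx^n=0 .
\]
Thus $x$ stays non-nilpotent through each of these finitely many extensions, and
is not nilpotent in $H(K\otimes_AT)$. By Lemma~\ref{nil}, it is not nilpotent in
$H(\ol K\otimes_AT)$. Since $K\to\ol K$ factors through $\kappa(\p)$, it is not
nilpotent in $H(\kappa(\p)\otimes_AT)$. \qed

\section{The thick subcategory theorem}

Since we have worked with homogeneous primes throughout, Mathew's thick
subcategory theorem \cite[Theorem 1.4]{Ma} follows directly by the standard
argument of Hopkins and Smith \cite{HS}. The comparison of homogeneous and
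inhomogeneous primes in \cite[\S5]{Ma} is not needed. We include the deduction
for completeness. In this section tensor products are derived and taken over
$A$.

If $M$ is a perfect $A$-module, then $H(M)$ is finitely generated over
$H_\ev(A)$. So $\Supp M=\{\p:H(M)_\p\ne0\}$ is a closed set of homogeneous
primes.

\begin{corollary}
Let $A$ be a noetherian rational $\E$-ring. Then
$Z\mapsto\{M:\Supp M\subset Z\}$ is a bijection from the specialization-closed
sets of homogeneous primes of $\pi_\ev A$ to the thick subcategories of perfect
$A$-modules.
\end{corollary}

\begin{proof}
Let $M$ be perfect, with endomorphism algebra $E=M^\vee\otimes M$. If
$\p\notin\Supp M$, then $\kappa(\p)\otimes E=0$. If $\p\in\Supp M$, then
$H(E)_\p\ne0$, so $H(K\otimes E)\ne0$ by (V2) and Nakayama's lemma. In that case
Lemma~\ref{nil} and \eqref{chain} show that the unit of $\kappa(\p)\otimes E$ is
nonzero. As $k(\p)$ is a graded field, $\kappa(\p)\to\kappa(\p)\otimes E$ is
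then split injective.

Suppose that $N$ is perfect and $\Supp M\subset\Supp N$. Let $\xi\colon W\to A$
be the fiber of the unit $A\to N^\vee\otimes N$. By the first paragraph, applied
to $M$ and to $N$, the composite $\varphi\colon W\to A\to E$ vanishes after
tensoring with any $\kappa(\p)$. Part (c), applied to the tensor algebra on
$W^\vee\otimes E$, gives $\varphi^{\otimes n}=0$ for some $n$. Composing with
the product $E^{\otimes n}\to E$ shows that $\xi^{\otimes n}\otimes M=0$. So $M$
is a retract of $\operatorname{cone}(\xi^{\otimes n})\otimes M$. This object
lies in the thick subcategory generated by $N$, by the octahedral axiom and
because thick subcategories of perfect modules are tensor ideals.

Now let $\mathcal C$ be thick, and let $Z$ be the union of the supports of its
objects. Suppose that $\Supp M\subset Z$. Since $\Supp M$ has finitely many
minimal primes, it lies in the support of a finite sum of objects of
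$\mathcal C$. Hence $M\in\mathcal C$, which proves surjectivity. Finally, by
(V2) and Nakayama's lemma, the Koszul complex on generators of $\p$ has support
exactly the closure of $\p$. This proves injectivity.
\end{proof}

\end{document}
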